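\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Pointwise estimates under finite rank perturbations]
{A short proof of the pointwise estimates for higher order Schr\"odinger equations with finite rank perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m>1$ and $n\ge1$ be integers, and consider on $L^2(\R^n)$ the operator
$$H=(-\Delta)^m+\sum_{j=1}^N\la\cdot,\varphi_j\ra\varphi_j.$$
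A theorem of Chen, Cheng and Huang states that, under decay, smoothness and spectral conditions on the $\varphi_j$, the kernel of $e^{-\ii tH}$ obeys
$$|K(t,x,y)|\lesssim|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{n(m-1)}{2m-1}}.$$
We give a short proof of this theorem under slightly weaker hypotheses. Each dyadic piece of the propagator is rescaled to unit energy, where one estimate covers all dimensions, ranks and energies. No expansion of the resolvent kernel at zero energy is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}\

This paper is concerned with the fundamental solution of the equation $\ii\partial_tu=Hu$ on $\R\times\R^n$, where
\begin{equation}\label{eq-H}
H=H_0+\sum_{j=1}^N\la\cdot,\varphi_j\ra\varphi_j,\qquad H_0=(-\Delta)^m.
\end{equation}
The integers $m>1$, $n\ge1$ and $N\ge1$ are arbitrary, and the inner product of $L^2(\R^n)$ is linear in its first argument.

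In the absence of a perturbation, the kernel $K$ of the propagator satisfies
\begin{equation}\label{eq-main}
|K(t,x,y)|\le C|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{n(m-1)}{2m-1}},\qquad t\ne0,\ x,y\in\R^n;
\end{equation}
see \cite{Mi,HHZ}. The first factor is the dispersive rate. The second is a spatial decay that has no analogue for $m=1$.

Time decay for finite rank perturbations of $-\Delta$ was studied by Nier and Soffer \cite{NS} for $n\ge3$. Cheng, Huang and Zheng \cite{CHZ} obtained the $L^1-L^\infty$ bound in every dimension, and the wave operators are treated in \cite{CHSW}. For $(-\Delta)^m+V$, we refer to Erdo\u{g}an, Goldberg and Green \cite{EGG} for dispersive bounds, and to Cheng, Huang, Huang and Zheng \cite{CHHZ,CHHZ2} for pointwise bounds in odd dimensions.

The estimate \eqref{eq-main} for the operator \eqref{eq-H} is due to Chen, Cheng and Huang \cite{CCH}, and theirs is the only earlier proof known to us. It treats rank one first. At high energy it separates $n<4m$ from $n\ge4m$. At low energy it separates $n>2m$, $n=2m$ and $n<2m$, and relies on expansions of the resolvent kernel that depend on the parity of $n$. Each case is further divided into space-time regions.

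{\bf Aim and motivation.} The right hand side of \eqref{eq-main} is scale invariant and has the same form in all of these cases. Our aim is a proof with the same two features.

\subsection{Finite rank perturbations}\

Let $R_0(z)=(H_0-z)^{-1}$, and define the $N\times N$ matrix $A(z)$ by
$$A_{ij}(z)=\delta_{ij}+\la R_0(z)\varphi_j,\varphi_i\ra,\qquad z\in\mathbb C\setminus[0,\infty).$$
For $E>0$ we write $R_0^\pm(E)$ and $A^\pm(E)$ for the boundary values at $E\pm\ii0$.

\begin{assumption}\label{ass}
The functions $\varphi_1,\dots,\varphi_N:\R^n\to\mathbb C$ have the following properties.

\noindent\emph{(i)} (Decay and smoothness) Let $\beta$ be the least nonnegative integer with $m+\beta\ge\frac{n+1}4$. For some $\delta>\max\{n,m+\frac n2\}+1$,
$$|\partial^\alpha\varphi_j(x)|\lesssim\la x\ra^{-\delta},\qquad|\alpha|\le\beta.$$

\noindent\emph{(ii)} (Spectral assumption) $\det A^\pm(E)\ne0$ for every $E>0$.
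\end{assumption}

\begin{theorem}\label{thm-main}
Let $H$ be given by \eqref{eq-H} and let Assumption \ref{ass} hold. Then $e^{-\ii tH}$ has an integral kernel satisfying \eqref{eq-main}, with $C=C(m,n,\varphi_1,\dots,\varphi_N)$.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{CCH}. There one assumes $\delta>n+\frac32$ if $n\ge2m$ and $\delta>2m+1$ if $n<2m$. One also assumes $[\frac{n+5}4]-m$ derivatives if $n\ge4m$, whereas $\beta=[\frac{n+4}4]-m$ in that range and $\beta=0$ otherwise. Finally, $|\det A^\pm|$ is there bounded below and the $\varphi_j$ are orthonormal. Since we impose no normalization, positive coupling constants can be absorbed into the $\varphi_j$. The $L^p-L^q$ bounds of \cite[Corollary 1.3]{CCH} use only \eqref{eq-main} and unitarity, so they hold under Assumption \ref{ass} as well.

Theorem \ref{thm-main} follows from the next result by summing two geometric series.

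\begin{theorem}\label{thm-dyadic}
Let Assumption \ref{ass} hold and let $\chi\in C_c^\infty((\frac12,2))$. The operator $e^{-\ii tH}\chi(H^{1/2m}/\lambda)$ has a kernel $K_\lambda$ such that
$$|K_\lambda(t,x,y)|\lesssim\lambda^n\big(1+\lambda^{2m}|t|+\lambda|x-y|\big)^{-\frac n2},$$
uniformly in $\lambda\in2^{\Z}$, $t\in\R$ and $x,y\in\R^n$.
\end{theorem}

Let us describe the proof. We rescale so that $\lambda$ becomes $1$, and normalize the rescaled $\varphi_j$. The free resolvent applied to such a function is the sum of a Helmholtz wave, which oscillates, and a remainder, which does not oscillate and is the same on both sides of the spectrum. The main point is that a single number $\eps=\eps(\lambda)\in(0,1]$ measures everything. The wave has size $\eps$ and the remainder has size $\eps^{-1}$. The inverse of the normalized matrix $A^\pm$ is bounded, and its jump across the spectrum has size $\eps^2$. Every product in Stone's formula is therefore bounded. The powers and logarithms that distinguish the dimensions are contained in $\eps$, and they cancel without being computed.

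Several ingredients come from earlier work. Stone's formula is combined with the Aronszajn--Krein formula as in \cite{CHZ,CCH}, where the cancellation between the two boundary values is also used. The idea behind Lemma \ref{lem-det} is to sort by vanishing moments, rescale, and rotate the leading term into a Gram matrix. It is taken from \cite{CHHZ} and \cite[Section 5]{CCH}. We carry it out on the Fourier side and need only the determinant. Dyadic decomposition combined with van der Corput's lemma is a standard method, see e.g. \cite{GPW,EGG}, and so is cutting a resolvent near its characteristic sphere, see e.g. \cite{MY}. A non-oscillating part of the resolvent is also subtracted at each dyadic scale in \cite{Lat}, for operators on $\Z^2$.

No result of those papers is used below. Apart from the spectral theorem, we quote only Agmon's estimate for the free Laplacian, the size of the Hankel functions, and textbook bounds for oscillatory integrals.

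\subsection{Notation}\

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $L^2_\sigma=\la x\ra^{-\sigma}L^2$. The Fourier transform is unitary, $\theta(D)$ is the multiplier with symbol $\theta$, and $U_\lambda f(x)=\lambda^{-n/2}f(x/\lambda)$. We fix
$$s=m-\frac n2,\qquad p=\frac{n-1}2,\qquad k=\Big\lceil\frac n2\Big\rceil,\qquad J=\Big[\frac12,2\Big],\qquad L=\max\{1,\lambda\}.$$
Sums over $\lambda$, $\nu$ or $\tau$ run over powers of $2$. Constants implied by $\lesssim$ and $\approx$ never depend on $\lambda,t,x,y$ or on $\mu\in J$. For a scalar or matrix function $b\in C^k(J)$, put
$$\|b\|_*=\sup_J|b|+\sum_{l=1}^kL^{1-l}\sup_J|\partial_\mu^lb|.$$
The Leibniz rule gives $\|b_1b_2\|_*\lesssim\|b_1\|_*\|b_2\|_*$. It also shows that $\|b^{-1}\|_*\lesssim1$ whenever $\|b\|_*\lesssim1$ and $\sup_J|b^{-1}|\lesssim1$.

Section \ref{sec2} contains the rescaled spectral representation and three elementary lemmas. Theorem \ref{thm-dyadic} is proved in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{thm-main} in Section \ref{sec5}.

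\section{Preliminaries}\label{sec2}

\subsection{Resolvent splitting}\

Let $\mathfrak R(z)=(-\Delta-z)^{-1}$ and $\sigma>\frac12$. By \cite[Section 4 and Appendix A]{Ag}, the operator $\mathfrak R(z):L^2_\sigma\to L^2_{-\sigma}$ extends continuously to $(0,\infty)$ from either half plane, and the boundary values $\mathfrak R^\pm(L^2)$ have norm $O(L^{-1})$ for $L\ge1$. Since $\mathfrak R^\pm(1)=L^2U_L\mathfrak R^\pm(L^2)U_L^{-1}$, this bound reads
\begin{equation}\label{eq-agmon}
|\la\mathfrak R^\pm(1)u,v\ra|\lesssim L\,\|\la x/L\ra^\sigma u\|_{L^2}\|\la x/L\ra^\sigma v\|_{L^2}.
\end{equation}

Fix a real radial $\eta\in C_c^\infty(\R^n\setminus\{0\})$ with $\eta=1$ for $\frac14\le|\xi|\le4$. For $\mu$ in a small complex neighborhood of $J$, set
$$q_\mu(\xi)=\frac1{|\xi|^{2m}-\mu^{2m}}-\frac{\eta(\xi)}{m\mu^{2m-2}(|\xi|^2-\mu^2)}.$$
The two poles at $|\xi|^2=\mu^2$ cancel. Hence $q$ is smooth in $(\mu,\xi)$, and
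\begin{equation}\label{eq-q}
|\partial_\mu^l\partial_\xi^\alpha q_\mu(\xi)|\lesssim_{l,\alpha}\la\xi\ra^{-2m-|\alpha|}.
\end{equation}
It follows that $R_0(z):L^2_\sigma\to L^2_{-\sigma}$ has continuous boundary values near $z=1$, and by scaling on all of $(0,\infty)$. Moreover,
\begin{equation}\label{eq-split}
R_0^\pm(\mu^{2m})f=G^\pm_\mu*\eta(D)f+q_\mu(D)f,\qquad\mu\in J,
\end{equation}
where $G_\mu^\pm$ is the convolution kernel of $m^{-1}\mu^{2-2m}\mathfrak R^\pm(\mu^2)$.

Up to a constant and a power of $\mu$, $G_\mu^\pm(x)$ equals $z^{1-n/2}H^\pm_{n/2-1}(z)$ at $z=\mu|x|$, where $H^\pm_{n/2-1}$ are the Hankel functions. By \cite[Chapter 10]{NIST}, the function $(z\partial_z)^l\big(e^{\mp\ii z}z^{1-n/2}H^\pm_{n/2-1}(z)\big)$ is $O(z^{-p})$ for $z\ge1$ and, crudely, $O(z^{-2p})$ for $0<z\le1$. Thus in every dimension
\begin{equation}\label{eq-G}
G^\pm_\mu(x)=e^{\pm\ii\mu|x|}b^\pm(\mu,|x|),\qquad\|b^\pm(\cdot,r)\|_*\lesssim g(r):=r^{-2p}(1+r)^p.
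\end{equation}

\subsection{Spectral representation}\

Fix $\lambda\in2^\Z$ and numbers $\rho_j\ge1$, to be chosen in Section \ref{sec3}. Put
\begin{equation}\label{eq-f}
f_j=\rho_j^{-1}\lambda^{-m}U_\lambda\varphi_j,\qquad
\widetilde H=\lambda^{-2m}U_\lambda HU_\lambda^{-1}=H_0+\sum_j\rho_j^2\la\cdot,f_j\ra f_j.
\end{equation}
The resolvent identity gives the Aronszajn--Krein formula
$$(\widetilde H-z)^{-1}=R_0(z)-\sum_{i,j}(M(z)^{-1})_{ij}\la R_0(z)\,\cdot,f_j\ra R_0(z)f_i,$$
where
\begin{equation}\label{eq-M}
M_{ij}(z)=\rho_i^{-2}\delta_{ij}+\la R_0(z)f_j,f_i\ra=\frac{A_{ij}(\lambda^{2m}z)}{\rho_i\rho_j}.
\end{equation}
By the spectral assumption, $M^\pm(\mu):=M(\mu^{2m}\pm\ii0)$ has an inverse $\Gamma^\pm(\mu)$. So the resolvent of $\widetilde H$ also has continuous boundary values on $(0,\infty)$. By Stone's formula, $e^{-\ii t\widetilde H}\chi(\widetilde H^{1/2m})$ has the kernel
\begin{equation}\label{eq-stone}
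\widetilde K(t,x,y)=\widetilde K_0(t,x-y)-\frac m{\pi\ii}\sum_{i,j}\int_Je^{-\ii t\mu^{2m}}\chi(\mu)\mu^{2m-1}\big(S^+_{ij}-S^-_{ij}\big)\dd\mu,
\end{equation}
where
\begin{align*}
\widetilde K_0(t,x)&=(2\pi)^{-n}\int e^{\ii x\cdot\xi-\ii t|\xi|^{2m}}\chi(|\xi|)\dd\xi,\\
S_{ij}^\pm&=\Gamma_{ij}^\pm(\mu)\,\big(R_0^\pm(\mu^{2m})f_i\big)(x)\,\big(R_0^\pm(\mu^{2m})\overline{f_j}\big)(y).
\end{align*}

The Hessian of $|\xi|^{2m}$ is nondegenerate away from the origin. Stationary phase when $|t|\approx|x|$, and integration by parts otherwise, give $|\widetilde K_0(t,x)|\lesssim(1+|t|+|x|)^{-n/2}$; see \cite[Chapter VIII]{St}. Also $K_\lambda(t,x,y)=\lambda^n\widetilde K(\lambda^{2m}t,\lambda x,\lambda y)$. Theorem \ref{thm-dyadic} is therefore reduced to the bound
\begin{equation}\label{eq-goal}
\Big|\int_Je^{-\ii t\mu^{2m}}\chi(\mu)\mu^{2m-1}\big(S^+_{ij}-S^-_{ij}\big)\dd\mu\Big|\lesssim(L+|t|+|x|+|y|)^{-\frac n2}.
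\end{equation}

\subsection{Estimates for some integrals}\

\begin{lemma}\label{lem-osc}
For $b\in C^k(J)$, $t\in\R$ and $r\ge0$,
$$\Big|\int_Je^{-\ii t\mu^{2m}\pm\ii r\mu}\chi(\mu)b(\mu)\dd\mu\Big|\lesssim(1+|t|+r)^{-\frac n2}(L+r)^p\|b\|_*.$$
\end{lemma}

\begin{proof}
We may assume that $T:=|t|+r\ge1$. Let $C_0$ be a large constant depending on $m$. If $C_0^{-1}r\le|t|\le C_0r$, the second derivative of the phase has size $T\approx r$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} bounds the integral by $T^{-1/2}\|b\|_{C^1}\lesssim T^{-n/2}r^p\|b\|_*$. Otherwise the first derivative of the phase has size $T$, and the higher ones are $O(T)$. Then $k$ integrations by parts give $T^{-k}\|b\|_{C^k}\lesssim T^{-k}L^{k-1}\|b\|_*$. This suffices because $\frac n2\le k\le p+1$.
\end{proof}

\begin{lemma}\label{lem-conv}
Let $\omega(x)=L^{-n}\la x/L\ra^{-\delta}$ and $T\ge0$. With $r=|x-x'|$,
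$$\int_{\R^n}(1+T+r)^{-\frac n2}(L+r)^pg(r)\,\omega(x')\dd x'\lesssim(L+T+|x|)^{-\frac n2}.$$
\end{lemma}

\begin{proof}
For $0\le a<n$ we have $\int r^{-a}\omega(x')\dd x'\lesssim(L+|x|)^{-a}$. To see this, scale to $L=1$, split the integral at $r=\la x\ra/2$, and use $\delta>n$. Next,
$$(L+r)^pg(r)\le(1+L/r)^{2p},\qquad(1+r)^{-\frac n2}(L+r)^pg(r)\le r^{-\frac n2}(1+L/r)^p.$$
Both $2p$ and $\frac n2+p$ are less than $n$. So the first inequality bounds the integral by $C(1+T)^{-n/2}$, and the second bounds it by $C(L+|x|)^{-n/2}$.
\end{proof}

\begin{lemma}\label{lem-LP}
Let $d\ge0$ be an integer with $n+d<\delta$. Suppose that $|\varphi(x)|\lesssim\la x\ra^{-\delta}$ and that $\int x^\alpha\varphi\dd x=0$ for $|\alpha|<d$. Then, uniformly for $\theta$ in a bounded subset of the Schwartz class,
$$|\theta(D/\tau)\varphi(x)|\lesssim
\begin{cases}
\tau^{n+d}\la\tau x\ra^{-\delta},&0<\tau\le1,\\
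\la x\ra^{-\delta},&\tau\ge1.
\end{cases}$$
\end{lemma}

\begin{proof}
We have $\theta(D/\tau)\varphi(x)=\tau^n\int h(\tau x-\tau y)\varphi(y)\dd y$ with $h$ a Schwartz function. For $\tau\ge1$, use $\la y\ra^{-\delta}\lesssim\la x\ra^{-\delta}\la\tau x-\tau y\ra^\delta$.

For $\tau\le1$, put $X=\tau x$ and $Y=\tau y$. The moment condition lets us subtract from $h(X-Y)$ its Taylor polynomial of degree less than $d$ at $Y=0$. The difference is at most
$$C|Y|^d\la X\ra^{-\delta}+\mathbf 1_{|Y|>1}|h(X-Y)|.$$
The first term contributes $O(\tau^{n+d}\la X\ra^{-\delta})$. For $|Y|>1$ we have $|\varphi(y)|\lesssim\tau^\delta\la Y\ra^{-\delta}$, so the second contributes $O(\tau^\delta\la X\ra^{-\delta})$, which is smaller.
\end{proof}

\section{Proof of Theorem \ref{thm-dyadic}: Uniform resolvent estimates}\label{sec3}

Replacing $(\varphi_1,\dots,\varphi_N)$ by $(\varphi_1,\dots,\varphi_N)W$, with $W$ a unitary matrix, changes neither $H$ nor $\det A$, and preserves Assumption \ref{ass}. The purpose of this section is to prove the following.

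\begin{proposition}\label{prop}
After one such replacement, one can choose for each $\lambda\in2^\Z$ numbers $\rho_j\ge1$ and $0<\eps\le1$ such that, for every fixed $\theta\in C_c^\infty(\R^n\setminus\{0\})$,
\begin{align}
|\theta(D)f_j(x)|&\lesssim_\theta\eps L^{-m-\beta-\frac n2}\la x/L\ra^{-\delta},\label{eq-wave}\\
\|q_\mu(D)f_j(x)\|_*&\lesssim\eps^{-1}(L+|x|)^{-\frac n2},\label{eq-rem}
\end{align}
and
\begin{equation}\label{eq-Gamma}
\|\Gamma^\pm\|_*\lesssim1,\qquad\|\Gamma^+-\Gamma^-\|_*\lesssim\eps^2.
\end{equation}
\end{proposition}

\subsection{Vanishing moments and the determinant}\

Let $d$ be the least nonnegative integer greater than $s$. Assumption \ref{ass} gives $n+d<\delta$. For $0\le l\le d$, set
$$V_l=\Big\{c\in\mathbb C^N:\ \int x^\alpha\sum_jc_j\varphi_j\dd x=0\ \text{ for all }|\alpha|<l\Big\}.$$
As the columns of $W$ we take orthonormal bases of $V_0\ominus V_1,\dots,V_{d-1}\ominus V_d$ and $V_d$. After the replacement, give $\varphi_j$ the index $d_j=l$ if it comes from $V_l\ominus V_{l+1}$, and $d_j=d$ if it comes from $V_d$. Put
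$$s_j=d_j-s.$$
The moments of $\varphi_j$ of order less than $d_j$ vanish. Let $P_j$ be the homogeneous term of degree $d_j$ in the Taylor expansion of $\widehat{\varphi_j}$ at $0$.

The polynomials $P_j$ with $s_j\le0$, that is, with $d_j<d$, are linearly independent. Indeed, a relation among those of degree $l<d$ gives a vector lying in both $V_{l+1}$ and $V_l\ominus V_{l+1}$, so the relation is trivial.

\begin{lemma}\label{lem-det}
Let $h_j(\kappa)$ be $\kappa^{s_j}$, $|\log\kappa|^{1/2}$ or $1$, according as $s_j$ is negative, zero or positive. As $\kappa\downarrow0$, the matrix with entries $A_{ij}^\pm(\kappa^{2m})/(h_i(\kappa)h_j(\kappa))$ converges to an invertible matrix.
\end{lemma}

\begin{proof}
Since $n+d<\delta$, the derivatives of $\widehat{\varphi_j}$ of order at most $d$ are bounded and uniformly H\"older continuous. Fix $i,j$ and put $a=s_i+s_j>-2m$. By Taylor's formula with integral remainder, the function
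$$\gamma(r)=r^{-d_i-d_j}\int_{S^{n-1}}\widehat{\varphi_j}(r\zeta)\overline{\widehat{\varphi_i}(r\zeta)}\dd\zeta$$
is bounded and H\"older continuous on $[0,\infty)$, with $\gamma(0)=\la P_j,P_i\ra_{L^2(S^{n-1})}$. In polar coordinates,
$$A_{ij}^\pm(\kappa^{2m})-\delta_{ij}=\int_0^\infty\frac{\gamma(r)\,r^{2m+a-1}}{r^{2m}-\kappa^{2m}\mp\ii0}\dd r=\kappa^a\int_0^\infty\frac{\gamma(\kappa v)\,v^{2m+a-1}}{v^{2m}-1\mp\ii0}\dd v.$$

We split the integral at $r=2\kappa$, that is, at $v=2$. On $[0,2]$ we have $\gamma(\kappa\,\cdot)\to\gamma(0)$ in H\"older norm. So there we may replace $\gamma(\kappa v)$ by $\gamma(0)$ with an error $o(\kappa^a)$, and this part is $O(\kappa^a)$. For $r>2\kappa$ the integrand is $\gamma(r)r^{a-1}(1+O(\kappa^{2m}r^{-2m}))$, and $\int_1^\infty|\gamma(r)|r^{a-1}\dd r<\infty$ by Plancherel's theorem. On this part we use dominated convergence in $v$ if $a<0$, the H\"older continuity of $\gamma$ if $a=0$, and dominated convergence in $r$ if $a>0$. The result is
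\begin{equation}\label{eq-asym}
A_{ij}^\pm(\kappa^{2m})=
\begin{cases}
\displaystyle\kappa^a\Big(e^{\mp\frac{\ii\pi a}{2m}}\int\frac{P_j\overline{P_i}}{1+|\xi|^{2m}}\dd\xi+o(1)\Big),&a<0,\\[10pt]
|\log\kappa|\,\la P_j,P_i\ra_{L^2(S^{n-1})}+O(1),&a=0,\\[6pt]
\displaystyle\delta_{ij}+\int|\xi|^{-2m}\widehat{\varphi_j}\,\overline{\widehat{\varphi_i}}\dd\xi+o(1),&a>0.
\end{cases}
\end{equation}
In the first line we also used the identity
$$\int_0^\infty\frac{v^{2m+a-1}}{v^{2m}-z}\dd v=(-z)^{\frac a{2m}}\int_0^\infty\frac{v^{2m+a-1}}{v^{2m}+1}\dd v.$$
It holds for $z<0$ by scaling, and hence at $z=1\pm\ii0$ by analytic continuation.

Now group the indices by the sign of $s_j$. By \eqref{eq-asym}, the entries $A^\pm_{ij}$ and $A^\pm_{ji}$ are $O(\kappa^{s_i})$ if $s_i<0=s_j$, are $o(\kappa^{s_i})$ if $s_i<0<s_j$, and are $O(1)$ if $s_i=0<s_j$. In each case they are $o(h_ih_j)$. So the limit exists and is block diagonal, with one block from each line of \eqref{eq-asym}.

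The first block is a Gram matrix of linearly independent polynomials, multiplied on both sides by $\operatorname{diag}(e^{\mp\ii\pi s_j/2m})$. The second is the Gram matrix on the sphere of linearly independent homogeneous polynomials of one degree. The third is the identity plus a Gram matrix. All three are invertible.
\end{proof}

\subsection{The proof of \eqref{eq-wave} and \eqref{eq-rem}}\

For $\lambda>1$ take $\rho_j=\eps=1$. For $\lambda\le1$ take
\begin{equation}\label{eq-rho}
\rho_j^2=\sum_{\lambda\le\tau\le1}\tau^{2s_j},\qquad\eps^{-2}=\sum_{\lambda\le\tau\le1}(\lambda/\tau)^{2s}.
\end{equation}
Each sum contains a term equal to $1$, so $\rho_j\ge1$ and $\eps\le1$.

By \eqref{eq-q} and a dyadic partition of unity, for $l\le k$ we can write
\begin{equation}\label{eq-qsum}
\partial_\mu^lq_\mu(\xi)=\sum_{\nu\ge1}\nu^{-2m}\theta_\nu(\xi/\nu),
\end{equation}
where the $\theta_\nu$ stay in a bounded subset of the Schwartz class as $\nu$ and $\mu$ vary. By \eqref{eq-f}, for any symbol $\theta$,
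\begin{equation}\label{eq-scale}
\theta(D/\nu)f_j(x)=\rho_j^{-1}\lambda^{-m-\frac n2}\big(\theta(D/\tau)\varphi_j\big)(x/\lambda),\qquad\tau=\lambda\nu.
\end{equation}

\noindent{\bf Step 1: $\lambda>1$.}
Lemma \ref{lem-LP}, \eqref{eq-qsum} and \eqref{eq-scale} give $|\partial_\mu^lq_\mu(D)f_j(x)|\lesssim L^{-m-n/2}\la x/L\ra^{-\delta}$, which implies \eqref{eq-rem}. Any $\theta\in C_c^\infty(\R^n\setminus\{0\})$ can be written as $\sum_{|\alpha|=\beta}\vartheta_\alpha(\xi)(\ii\xi)^\alpha$ with $\vartheta_\alpha\in C_c^\infty$. Then
$$\theta(D/\lambda)\varphi_j=\lambda^{-\beta}\sum_{|\alpha|=\beta}\vartheta_\alpha(D/\lambda)\partial^\alpha\varphi_j,$$
and Lemma \ref{lem-LP}, applied to $\partial^\alpha\varphi_j$, gives \eqref{eq-wave}.

\noindent{\bf Step 2: $\lambda\le1$.}
Lemma \ref{lem-LP} and \eqref{eq-scale} give $|\theta(D)f_j(x)|\lesssim\rho_j^{-1}\lambda^{s_j}\la x\ra^{-\delta}$. For $\tau\ge\lambda$ we have $\tau^{s_j}\ge\lambda^{s_j}(\lambda/\tau)^s$, because $d_j\ge0$. Hence $\rho_j\ge\lambda^{s_j}\eps^{-1}$, and \eqref{eq-wave} follows.

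Applying the same lemma to each term of \eqref{eq-qsum}, we get
$$|\partial_\mu^lq_\mu(D)f_j(x)|\lesssim\rho_j^{-1}\Big(\sum_{\lambda\le\tau\le1}\tau^{s_j}(\lambda/\tau)^s+\lambda^s\sum_{\tau>1}\tau^{-2m}\Big)\la x\ra^{-\delta}.$$
The second term in the parentheses is at most $\lambda^s$, which is the term $\tau=1$ of the first sum. By the Cauchy--Schwarz inequality and \eqref{eq-rho}, the first sum is at most $\rho_j\eps^{-1}$. This proves \eqref{eq-rem}.

\subsection{The proof of \eqref{eq-Gamma}}\

Choose a real $\widetilde\eta\in C_c^\infty(\R^n\setminus\{0\})$ with $\widetilde\eta\eta=\eta$, and put $\psi_j=\eta(D)f_j$ and $\widetilde\psi_j=\widetilde\eta(D)f_j$. By \eqref{eq-split}, \eqref{eq-M} and the identity $\mathfrak R^\pm(\mu^2)=\mu^{-2}U_\mu^{-1}\mathfrak R^\pm(1)U_\mu$,
$$M^\pm=\operatorname{diag}(\rho_j^{-2})+Q+B^\pm,$$
where
$$Q_{ij}=\la q_\mu(D)f_j,f_i\ra,\qquad B_{ij}^\pm=\frac1{m\mu^{2m}}\la\mathfrak R^\pm(1)U_\mu\psi_j,U_\mu\widetilde\psi_i\ra.$$

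Since $|\widehat{\varphi_j}(\xi)|\lesssim|\xi|^{d_j}$ and $\varphi_j\in L^2$, the choice of $\rho_j$ gives
$$\int\frac{|\widehat{f_j}|^2}{1+|\xi|^{2m}}\dd\xi=\rho_j^{-2}\int\frac{|\widehat{\varphi_j}|^2}{\lambda^{2m}+|\xi|^{2m}}\dd\xi\lesssim L^{-2m}.$$
By \eqref{eq-q} it follows that $\|Q\|_*\lesssim L^{-2m}$.

The bound \eqref{eq-wave} applies to $\psi_j$, to $\widetilde\psi_j$ and to all their derivatives. As $\mu\partial_\mu U_\mu=-U_\mu(x\cdot\nabla+\frac n2)$, we obtain
$$|\partial_\mu^lU_\mu\psi_j(x)|+|\partial_\mu^lU_\mu\widetilde\psi_j(x)|\lesssim\eps L^{l-m-\frac n2}\la x/L\ra^{l-\delta},\qquad l\le k.$$
Because $\delta>n+1\ge k+\frac12+\frac n2$, we can use \eqref{eq-agmon} with $\frac12<\sigma<\delta-k-\frac n2$. It gives $|\partial_\mu^lB^\pm|\lesssim\eps^2L^{l+1-2m}$ for $l\le k$, so $\|B^\pm\|_*\lesssim\eps^2L^{2-2m}$. Altogether,
\begin{equation}\label{eq-Mbound}
\|M^\pm\|_*\lesssim1,\qquad\|M^+-M^-\|_*\lesssim\eps^2.
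\end{equation}

Next, $|\det M^\pm(\mu)|\gtrsim1$ uniformly in $\lambda$ and $\mu$. For large $\lambda$ this holds because $M^\pm=I+O(L^{2-2m})$. For small $\lambda$ it follows from \eqref{eq-M} and Lemma \ref{lem-det}, since $\rho_j\approx h_j(\lambda\mu)$. For the finitely many remaining $\lambda$ it follows from the spectral assumption and continuity on $J$.

Cramer's rule now gives $\sup_J|\Gamma^\pm|\lesssim1$, and so $\|\Gamma^\pm\|_*\lesssim1$ by \eqref{eq-Mbound}. The second bound in \eqref{eq-Gamma} follows from $\Gamma^+-\Gamma^-=\Gamma^+(M^--M^+)\Gamma^-$. Proposition \ref{prop} is proved. \qed

\section{Proof of Theorem \ref{thm-dyadic}: The kernel estimate}\label{sec4}

It remains to prove \eqref{eq-goal}. Put $Z=L+|t|+|x|+|y|$ and $w_j=q_\mu(D)f_j$. The symbols $\eta$ and $q_\mu$ are real and even, so \eqref{eq-split} gives
\begin{equation}\label{eq-S}
S_{ij}^\pm=\Gamma_{ij}^\pm\cdot\big(G_\mu^\pm*\psi_i+w_i\big)(x)\cdot\big(G_\mu^\pm*\overline{\psi_j}+\overline{w_j}\big)(y).
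\end{equation}
Since $m+\beta\ge\frac{n+1}4$, the bound \eqref{eq-wave} implies $|\psi_j|\lesssim\eps L^{p/2}\omega$. This is the only place where the value of $\beta$ matters. By Lemma \ref{lem-conv}, with $r=|x-x'|$ and any $T\ge0$,
\begin{equation}\label{eq-int}
\int(1+T+r)^{-\frac n2}(L+r)^pg(r)|\psi_j(x')|\dd x'\lesssim\eps L^{\frac p2}(L+T+|x|)^{-\frac n2}.
\end{equation}
We shall also use the inequality
\begin{equation}\label{eq-elem}
L(L+u+v)\le(L+u)(L+v),\qquad u,v\ge0.
\end{equation}
Multiplying out \eqref{eq-S} produces terms of three kinds. We estimate their contributions to the left hand side of \eqref{eq-goal}.

\noindent{\bf Step 1: Two waves.}
Consider $\Gamma_{ij}^\pm(G_\mu^\pm*\psi_i)(x)(G_\mu^\pm*\overline{\psi_j})(y)$, for either sign. Write out the convolutions using \eqref{eq-G}, with $r_1=|x-x'|$ and $r_2=|y-y'|$, and integrate in $\mu$ first. Lemma \ref{lem-osc} with $r=r_1+r_2$, together with \eqref{eq-Gamma} and \eqref{eq-elem}, bounds the contribution by a constant times
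$$L^{-p}\iint\frac{(L+r_1)^pg(r_1)\,(L+r_2)^pg(r_2)}{(1+|t|+r_1+r_2)^{n/2}}\,|\psi_i(x')||\psi_j(y')|\dd x'\dd y'.$$
Apply \eqref{eq-int} in $x'$ with $T=|t|+r_2$, and then in $y'$ with $T=|t|+|x|$. The result is $O(\eps^2Z^{-n/2})$.

\noindent{\bf Step 2: One wave and one remainder.}
Consider $\Gamma_{ij}^\pm(G_\mu^\pm*\psi_i)(x)\overline{w_j(y)}$; the other mixed term is symmetric. Lemma \ref{lem-osc} with $r=r_1$, together with \eqref{eq-rem}, \eqref{eq-Gamma} and \eqref{eq-int}, bounds the contribution by a constant times
$$\eps L^{\frac p2}(L+|t|+|x|)^{-\frac n2}\cdot\eps^{-1}(L+|y|)^{-\frac n2}\le L^{\frac{p-n}2}Z^{-\frac n2}\le Z^{-\frac n2}.$$

\noindent{\bf Step 3: Two remainders.}
Here we keep the two signs together. The term is $(\Gamma_{ij}^+-\Gamma_{ij}^-)\,w_i(x)\overline{w_j(y)}$. Lemma \ref{lem-osc} with $r=0$, together with \eqref{eq-rem} and \eqref{eq-Gamma}, bounds the contribution by a constant times
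$$(1+|t|)^{-\frac n2}L^p\cdot\eps^2\cdot\eps^{-2}(L+|x|)^{-\frac n2}(L+|y|)^{-\frac n2}\le L^{p-\frac n2}Z^{-\frac n2}\le Z^{-\frac n2}.$$

This proves \eqref{eq-goal}, and with it Theorem \ref{thm-dyadic}. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec5}

Choose $\chi\ge0$ with $\sum_\lambda\chi(\mu/\lambda)=1$ for all $\mu>0$. Since $H\ge H_0\ge0$ and $H_0$ is injective, $H$ is nonnegative and injective. By the spectral theorem,
$$e^{-\ii tH}=\sum_\lambda e^{-\ii tH}\chi(H^{1/2m}/\lambda)$$
in the strong sense. It therefore suffices to bound $\sum_\lambda|K_\lambda|$ by the right hand side of \eqref{eq-main}. Dominated convergence then shows that $\sum_\lambda K_\lambda$ is the kernel of $e^{-\ii tH}$.

Fix $t\ne0$, and put $\Lambda=|t|^{1/2m}\lambda$ and $R=1+|t|^{-1/2m}|x-y|$. Since $\Lambda\le1+\Lambda^{2m}$, we have $1+\lambda^{2m}|t|+\lambda|x-y|\ge\max\{\Lambda R,\Lambda^{2m}\}$. Theorem \ref{thm-dyadic} gives
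$$\sum_\lambda|K_\lambda(t,x,y)|\lesssim|t|^{-\frac n{2m}}\sum_\lambda\min\big\{\Lambda^{\frac n2}R^{-\frac n2},\ \Lambda^{-n(m-1)}\big\}.$$
The first entry of the minimum increases geometrically in $\lambda$. The second decreases geometrically, because $m>1$. They agree at $\Lambda=R^{1/(2m-1)}$, where both equal $R^{-\frac{n(m-1)}{2m-1}}$. The sum is at most a constant times this value, which is \eqref{eq-main}. \qed

\end{document}
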